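\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,mathrsfs,stmaryrd}

\newtheorem{Pro}{Proposition}[subsection]
\newtheorem{Le}[Pro]{Lemma}
\newtheorem{The}[Pro]{Theorem}
\newtheorem{Co}[Pro]{Corollary}
\theoremstyle{definition}
\newtheorem{De}[Pro]{Definition}

\DeclareMathOperator\Map{Map}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\Ind{Ind}
\def\id{\mathrm{id}}
\def\hog#1{\llbracket#1\rrbracket}
\def\T{\mathscr T}
\def\C{\mathscr C}
\def\D{\mathscr D}
\def\E{\mathscr E}
\def\F{\mathscr F}
\def\K{\mathbb K}
\let\ph\varphi
\let\then\Rightarrow

\begin{document}

\title{Strengthening products and coproducts simultaneously}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Computations with tracks are much shorter when universal properties hold on the nose. Baues, Jibladze and Pirashvili \cite{BJP} showed that for finite products in an abelian track category this can always be arranged. Here we determine how far the same can be done for products and coproducts at once. We start with the terminology needed to state the answer.

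A \emph{track category} $\T$ has a groupoid $\hog{X,Y}$ of maps between any two objects, and composition is strictly associative and unital. The morphisms of these groupoids are the \emph{tracks}. One calls $\T$ \emph{abelian} if all groups of self-tracks are abelian. A cone $(Y\to Y_i)$ is a \emph{lax product} if all the functors
$$
\hog{Z,Y}\to\prod_i\hog{Z,Y_i}
$$
are equivalences, and a \emph{strong product} if they are isomorphisms. The empty family gives lax and strong terminal objects. Coproducts and initial objects are defined dually. An object $Y$ is \emph{subterminal} if each $\hog{Z,Y}$ is empty or contractible. A \emph{weak equivalence} is an enriched functor which is an equivalence on all groupoids of maps and is surjective on objects up to homotopy equivalence. Track categories joined by a chain of weak equivalences are \emph{equivalent}.

Our main theorem says that every small track category is equivalent to one in which all existing finite products and all existing nonempty finite coproducts can be chosen strong. A lax initial object can be made strong as well if it is subterminal, for example if it is a zero object. The same holds in all dimensions, with $\infty$-categories in place of track categories and with categories enriched in Kan complexes as strong models. On the other hand, we give an abelian track category with all finite lax products and coproducts whose initial and terminal objects cannot both be made strong. So a selection from the four operations (terminal object, binary product, initial object, binary coproduct) can always be strengthened if and only if it omits one of the two nullary ones.

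For products alone, dropping the abelian hypothesis of \cite{BJP} is not new. It follows from Power's argument \cite{Po}, which closes the image of the Yoneda embedding under strong limits. That method treats only one side. For both sides, Baues and Pirashvili \cite{BP} found an obstruction to making an additive track theory \emph{very strong}, meaning that its strong products are also strong coproducts. This has been summarized by saying that products and coproducts cannot be made strong together; see \cite{BP}, \cite{Ga} and \cite{BF}. Gaudens \cite{Ga} obtained a partial strengthening of the second operation when the first is strong. Our theorem shows that in the additive case both operations \emph{can} always be made strong. There is no conflict with the obstruction of \cite{BP}, because in our models the homotopy equivalence $X+Y\to X\times Y$ need not be an isomorphism.

As in \cite{BJP}, we pull tracks back to a free category. The main step is to show that a free ordinary category with sums and products is also free as an $\infty$-category. For this we describe its arrows by normal forms and collapse its nerve. Normal forms of this kind go back to Whitman \cite{Wh} and Joyal \cite{Jo}, and were developed by Cockett and Seely \cite{CSe}. Cockett and Santocanale \cite{CSa} analysed the difficulties caused by the two units. Unlike these authors we need generating arrows between compound objects. The collapsing technique is Brown's \cite{Br}. The passage to simplicial categories follows the rigidification of algebras of Badzioch \cite{Ba} and Bergner \cite{Be}, in the form given by Lurie \cite{Lu}.

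We do not treat infinite families. Nor do we characterize the individual track categories in which all four operations can be made strong: for this we prove a sufficient condition and a different necessary one.

\section{Preliminaries on $\infty$-categories}

\subsection{Conventions}\label{conv}
An $\infty$-category is a quasi-category; our reference is \cite{Lu}. By \cite{Du}, the nerve of a track category $\T$ is an $\infty$-category, and maps into it from the nerve of an ordinary category are normal pseudofunctors. Its mapping spaces are equivalent to the nerves of the groupoids $\hog{X,Y}$, so its products and coproducts are the lax ones of $\T$. Strong products and coproducts in a simplicial category are defined by isomorphisms of simplicial sets.

The \emph{space of extensions} of a map $L\to\D$ along $L\subset L'$ is the corresponding fibre of the Kan fibration $\Map(L',\D)\to\Map(L,\D)$. Here $\Map(L,\D)$ is the largest Kan complex in the $\infty$-category of functors $L\to\D$. For an inner horn inclusion this fibre is contractible.

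\subsection{Filling cones}

\begin{Le}\label{fill}
Let $I$ be a finite set, let $n\ge1$, and let $x:\partial\Delta^n\star I\to\D$ be a map to an $\infty$-category. Write $x_0,\dots,x_n$ and $z_i$, $i\in I$, for the images of the vertices. If the edges $x_n\to z_i$ induce an equivalence $\Map(x_0,x_n)\to\prod_i\Map(x_0,z_i)$, then the space of extensions of $x$ to $\Delta^n\star I$ is contractible.
\end{Le}

\begin{proof}
By the Quillen adjunction between join and slice, this is the space of extensions to $\Delta^n$ of the adjoint map $y:\partial\Delta^n\to\D_{/(z_i)}$. The space $\Map(y_0,y_n)$ is a homotopy fibre of the map in the hypothesis, so it is contractible. The simplicial category $\mathfrak C[\Delta^n]$ is obtained from $\mathfrak C[\partial\Delta^n]$ by attaching an $(n-1)$-cube of maps from $0$ to $n$ along its boundary. Hence we are extending a map from the boundary of a cube to $\Map(y_0,y_n)$, and such extensions form a contractible space.
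\end{proof}

\section{Free categories with sums and products}

\subsection{Objects}\label{objects}
Fix a small $\infty$-category $\C$. We work in one of two situations.
\begin{itemize}
\item[(a)] $\C$ is arbitrary, and no object is called null.
\item[(b)] $\C$ has a subterminal initial object $o$, and an object is called \emph{null} if it admits a map to $o$.
\end{itemize}
An object mapping to a null object is null, a coproduct of null objects is null, and a null object maps to every object. In situation (a), everything said below about null objects, the object $0$ and zero arrows is to be ignored.

We define inductively a set $O$ of formal objects $X$, each with a value $\ph X$ in $\C$. A symbol is admitted only if the required product or coproduct exists, and then we choose one.
\begin{itemize}
\item Each object $a$ of $\C$ is an \emph{atom}, with value $a$.
\item A \emph{product} has $r\ge0$ \emph{factors} $X_1,\dots,X_r$, which are atoms or sums. It is of one of two kinds. A \emph{plain} product has value $\prod\ph X_i$, and is admitted only if this value is not null. A \emph{null} product has value $o\times\prod\ph X_i$. The null product without factors is denoted by $0$.
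\item A \emph{sum} has $r\ge2$ \emph{summands} $X_1,\dots,X_r$, which are atoms or products other than $0$. Its value is $\coprod\ph X_j$.
\end{itemize}
Atoms and sums are called \emph{positive}. We call $X$ null if $\ph X$ is null. Let $R$ be the graph with vertex set $O$ whose edges are the \emph{projections} $\pi_i:X\to X_i$ of products and the \emph{injections} $\iota_j:X_j\to X$ of sums. The chosen cones define a map $\ph:R\to\C$.

\begin{De}
A map $\psi$ from $R$ to an $\infty$-category is \emph{admissible} if for all $Z\in O$ the following maps are equivalences:
\begin{itemize}
\item[(A1)] $\Map(\psi X,\psi Z)\to\prod_j\Map(\psi X_j,\psi Z)$ for each sum $X$, and $\Map(\psi0,\psi Z)\to*$;
\item[(A2)] $\Map(\psi Z,\psi X)\to\prod_i\Map(\psi Z,\psi X_i)$ for each product $X$, provided that $Z$ is null or $X$ is not.
\end{itemize}
\end{De}

Since $o$ is subterminal, $\ph$ is admissible.

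\begin{Le}\label{strong}
Let $E$ be a track category or a simplicial category with object set $O$, containing the edges of $R$ as maps. Suppose that the maps in {\rm(A1)} and {\rm(A2)} are isomorphisms for $E$, and that $E(X,Y)$ is empty whenever $\Map(\ph X,\ph Y)$ is. Then every finite family whose values have a product in $\C$ has a strong product in $E$. Every nonempty finite family whose values have a coproduct has a strong coproduct. In situation {\rm(b)}, $0$ is a strong initial object.
\end{Le}

\begin{proof}
Let the values of $Y^1,\dots,Y^s$ have a product $P$. List the factors of all the $Y^k$, counting a positive object as its own single factor. Let $Y$ be the product with this list of factors, null if $P$ is null and plain otherwise. It is admitted, because $P$ can serve as its value. By (A2) there are maps $Y\to Y^k$ whose components are projections, and $E(Z,Y)\to\prod_kE(Z,Y^k)$ is an isomorphism if $Z$ is null or $P$ is not. In the remaining case $\ph Z$ has no map to $P$, so both sides are empty.

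For a coproduct, list all summands in the same way and discard the copies of $0$. By (A1), the sum of the remaining objects is a strong coproduct. If only one object remains we take that object, and if none remains we take $0$.
\end{proof}

\subsection{Arrows}
A \emph{generator} is a symbol $f:A\to B$, where $A\ne0$, the object $B$ is positive, and $\Map(\ph A,\ph B)\ne\varnothing$. Fix a set $G$ of generators; several may have the same source and target. We define sets $\K(X,Y)$ of finite trees, called \emph{arrows}, by simultaneous induction.

If $Y$ is a product, $\K(X,Y)$ is the set of \emph{tuples} $\langle m_1,\dots,m_r\rangle$ with $m_i\in\K(X,Y_i)$, provided that $X$ is null or $Y$ is not. Otherwise it is empty. For null $X$ the tuple of zero arrows is denoted by $0$.

If $Y$ is positive, $\K(X,Y)$ consists of the following distinct symbols.
\begin{itemize}
\item The arrow $0$, if $X$ is null.
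\item The arrows $h\cdot v$, where $h:Z\to Y$ is a head and $0\ne v\in\K(X,Z)$. A \emph{head} is either an injection $\iota_j:Y_j\to Y$, or a pair $(u,f):A\to Y$ consisting of a generator $f:A\to B$ and a prime $u\in\K(B,Y)$.
\item The \emph{primes}. If $X$ is an atom, the only prime is $\id_X$, for $Y=X$. If $X$ is a product, the primes are the symbols $q\pi_i$ with $q\in\K(X_i,Y)$ prime. If $X$ is a sum, they are the symbols $[m_1,\dots,m_r]$, where the $m_j\in\K(X_j,Y)$ form an irreducible family.
\end{itemize}
Here we put $h\cdot0=0$. A family $m=(m_j)$ of arrows with a common positive target is \emph{irreducible} if it is not identically zero and is not of the form $h\cdot v=(h\cdot v_j)$ for a single head $h$. Thus any such family is zero, or irreducible, or equal to $h\cdot v$ for a unique $h$ and a unique nonzero family $v$. A single arrow is irreducible exactly when it is prime.

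By induction, $\K(X,Y)\ne\varnothing$ implies $\Map(\ph X,\ph Y)\ne\varnothing$. In particular the source of an arrow with null target is null, which ensures that the zeros and tuples used below exist. Also by induction, $\K(0,Y)=\{0\}$. Inductions on arrows refer to the number of nodes outside zero subtrees.

We next define three kinds of \emph{right operations} $\Phi$, for arbitrary $Y$:
\begin{align*}
m\mapsto[m_1,\dots,m_r]&:\textstyle\prod_j\K(X_j,Y)\to\K(X,Y)&&(X\text{ a sum}),\\
m\mapsto m\pi_i&:\K(X_i,Y)\to\K(X,Y)&&(X\text{ a product}),\\
m\mapsto mfv&:\K(B,Y)\to\K(X,Y)&&(f:A\to B\text{ in }G,\ v\in\K(X,A)).
\end{align*}
All three obey the same recursion. On tuples $\Phi$ acts componentwise, and
$$
\Phi(0)=0,\qquad\Phi(h\cdot w)=h\cdot\Phi(w).
$$
On irreducible $m$ the three values are the symbols $[m_1,\dots,m_r]$, $m\pi_i$ and $(m,f)\cdot v$. Every nonzero arrow into a sum is thus uniquely either $\iota_j\cdot v$, or $\Phi(m)$ with $m$ irreducible.

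\subsection{Composition}
Define $g\circ k$ by recursion on the total size of $g$ and $k$:
\begin{itemize}
\item[(C1)] $\langle g_i\rangle\circ k=\langle g_i\circ k\rangle$, \ $0\circ k=0$, \ $(h\cdot v)\circ k=h\cdot(v\circ k)$.
\item[(C2)] $\id_a\circ k=k$ for an atom $a$, and $(q\pi_i)\circ\langle k_1,\dots,k_r\rangle=q\circ k_i$ for $q$ prime.
\item[(C3)] For a prime $q=[q_1,\dots,q_r]$ put $q\circ0=0$, \ $q\circ(\iota_j\cdot v)=q_j\circ v$, and $q\circ\Phi(m)=\Phi(q\circ m)$ for $m$ irreducible.
\end{itemize}
Composition with a family is understood termwise.

\begin{Le}\label{rules}
The following hold for all arrows, families and right operations.
\begin{itemize}
\item[(1)] $g\circ0=0$ and $tf0=0$.
\item[(2)] $(tfv)\circ k=tf(v\circ k)$, \ $(t\pi_i)\circ k=t\circ k_i$, \ $[t_1,\dots,t_r]\circ(\iota_j\cdot v)=t_j\circ v$.
\item[(3)] $tf\Phi(m)=\Phi(tfm)$.
\item[(4)] $g\circ\Phi(m)=\Phi(g\circ m)$.
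\end{itemize}
\end{Le}

\begin{proof}
Part (1) is immediate by induction on $g$ and $t$. It shows that (C1) and (C3) remain valid for $v=0$. In (2) and (3), both sides, as functions of $t$, act componentwise on tuples, preserve zero and commute with heads. By induction we may therefore assume $t$ irreducible, and then the formulas are definitions.

We prove (4) by induction on $g$. As before we may assume $g$ prime. The case $g=\id_a$ is trivial, and $g=q\pi_i$ reduces to $q$. Let $g=[g_1,\dots,g_r]$. If $m$ is zero or irreducible, use (C3). If $m=\iota_j\cdot m'$, then
$$
g\circ\Phi(m)=g_j\circ\Phi(m')=\Phi(g_j\circ m')=\Phi(g\circ m).
$$
If $m=(u,f)\cdot m'$, then (3) gives
$$
g\circ\Phi(m)=(g\circ u)f\Phi(m')=\Phi((g\circ u)fm')=\Phi(g\circ m).\qedhere
$$
\end{proof}

Put $\id_X=\langle\id_{X_i}\pi_i\rangle_i$ for a product and $\id_X=[\iota_j\cdot\id_{X_j}]_j$ for a sum. The identity of a positive object is prime, and $\id_X=0$ only for $X=0$. We identify $\pi_i$, $\iota_j$ and $f$ with the arrows $\id\,\pi_i$, $\iota_j\cdot\id$ and $(\id,f)\cdot\id$.

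\begin{Pro}\label{category}
$\K=\K[G]$ is a category, in which the maps of {\rm(A1)} and {\rm(A2)} are bijections. The arrows $t\pi_i$, $\iota_j\cdot v$ and $tfv$ are the composites that their notation suggests.
\end{Pro}

\begin{proof}
We prove $(l\circ g)\circ k=l\circ(g\circ k)$ by induction on the total size. It is clear if one of the arrows is zero. By (C1), (C2) and induction we may assume that $l$ is a prime $[l_1,\dots,l_r]$. We use Lemma \ref{rules} in each of the following cases.
\begin{itemize}
\item If $g=\iota_j\cdot v$, the two sides are $(l_j\circ v)\circ k$ and $l_j\circ(v\circ k)$.
\item If $g=(u,f)\cdot v$, both sides are $(l\circ u)f(v\circ k)$.
\item If $g=q\pi_i$, they are $(l\circ q)\circ k_i$ and $l\circ(q\circ k_i)$.
\item If $g$ is a prime $[g_1,\dots,g_s]$ and $k=\iota_j\cdot v$, they are $(l\circ g_j)\circ v$ and $l\circ(g_j\circ v)$.
\item If $g$ is such a prime and $k=\Phi(m)$ with $m$ irreducible, they are $\Phi((l\circ g)\circ m)$ and $\Phi(l\circ(g\circ m))$.
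\end{itemize}
So the two sides agree.

The law $\id\circ k=k$ follows by induction on $k$, from $(\id\,\pi_i)\circ k=\id\circ k_i$, from $\id\circ(\iota_j\cdot v)=\iota_j\cdot(\id\circ v)$ and from part (4). The law $g\circ\id=g$ follows by induction on $g$, from (C1), from $(q\pi_i)\circ\id=(q\circ\id)\pi_i$ and from $[g_j]\circ\id=[g_j\circ\id]$.

The last assertion of the proposition now follows from (C1) and part (4). Finally $\pi_i\circ k=k_i$, $[t_1,\dots,t_r]\circ\iota_j=t_j$ and $t=t\circ\id=[t\circ\iota_j]_j$. These give the bijections.
\end{proof}

From now on we omit the sign $\circ$. Define the \emph{degree} of an arrow recursively. Zero arrows, empty tuples and identities of atoms have degree $0$. Other tuples and primes $[m_1,\dots,m_r]$ have the largest degree of their entries. Further,
$$
\deg(q\pi_i)=\deg q,\quad\deg(\iota_j\cdot v)=\deg v,\quad\deg((u,f)\cdot v)=\deg u+1+\deg v
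$$
for $q,u$ prime and $v\neq 0$. Identities, projections and injections have degree $0$. The recursion defining right operations gives
$$
\deg[m_j]\le\max_j\deg m_j,\quad\deg(m\pi_i)\le\deg m,\quad\deg(mfv)\le\deg m+1+\deg v.
$$
Induction along (C1)--(C3) then gives
\begin{equation}\label{subadd}
\deg(gk)\le\deg g+\deg k.
\end{equation}

\section{The nerve of the free category}

Let $R_G\subset N\K$ be the graph consisting of $R$ and the generators. We shall build the nerve $N\K$ from $R_G$ by attaching cells that can be filled in an essentially unique way.

\subsection{Ranks}
A simplex of $N\K$ is a \emph{string} $\sigma=(g_1,\dots,g_n)$ with $g_k:X_{k-1}\to X_k$. In this subsection the $X_k$ denote its vertices. Its facets arise by deleting one vertex. Put $d(\sigma)=\sum\deg g_k$. By \eqref{subadd}, passing to a facet does not increase $d$.

Let the \emph{height} $|X|$ be $0$ for a product without factors and $1$ for an atom. For any other object, let it exceed the largest height of its factors or summands by one. A vertex $X_k$ of $\sigma$ is \emph{idle} if $g_k$ is a projection or $g_{k+1}$ is an injection. Let $w(\sigma)$ be the sum of the heights of the vertices that are not idle.

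\begin{Le}\label{weight}
Deleting a vertex does not increase $w$. It decreases $w$ if the vertex is not idle and has positive height.
\end{Le}

\begin{proof}
When $X_k$ is deleted, another vertex can cease to be idle in only two ways. Either $g_k$ is an injection and the vertex is $X_{k-1}$, or $g_{k+1}$ is a projection and the vertex is $X_{k+1}$. In the first case $X_k$ is a sum and in the second it is a product, so at most one case occurs. Since sums are not summands and products are not factors, $X_k$ is then not idle. Its height exceeds that of the neighbour concerned.
\end{proof}

A \emph{cut} of an arrow $g$ is a factorization $g=ufv$ with $f\in G$ and $\deg g=\deg u+1+\deg v$. The \emph{tails} of $\sigma$ are $\sigma$ itself and, for each cut $g_k=ufv$, the string $(u,g_{k+1},\dots,g_n)$, from which $u$ is omitted if it is an identity. Define the \emph{rank}
$$
\rk\sigma=\min_\rho\,(d(\sigma),d(\rho),w(\rho)),
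$$
where $\rho$ runs over the tails. Here and below, tuples of natural numbers are ordered lexicographically.

\begin{Le}\label{rank}
Let $\sigma'$ be obtained from $\sigma$ by deleting a vertex $X$. Then $\rk\sigma'\le\rk\sigma$. Suppose moreover that $X$ is a non-idle vertex of positive height in a tail $\rho$, and that either $\rho=\sigma$ or $X$ is not the first vertex of $\rho$. Then $\rk\sigma'<(d(\sigma),d(\rho),w(\rho))$.
\end{Le}

\begin{proof}
We may assume $d(\sigma')=d(\sigma)$. Consider a cut $g_k=ufv$. The arrow $g_k$ has positive degree, so it is not dropped from an end of the string. If it is composed with a neighbour, then equality holds in \eqref{subadd}, and so $uf(vg_{k-1})$, respectively $(g_{k+1}u)fv$, is again a cut. Hence each tail $\rho$ of $\sigma$ yields a tail of $\sigma'$ which is $\rho$ or an iterated face of $\rho$. Under the additional hypothesis, this face is formed by first deleting $X$. Now apply Lemma \ref{weight}.
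\end{proof}

\subsection{A matching}
A \emph{switch} is a prime whose source is a sum and which is not an identity. Below, $\alpha$ denotes a string and $\beta$ a string of switches; either may be empty. We single out certain nondegenerate strings $\sigma$ of length $n\geq1$, called \emph{lower}, and assign \emph{partners} to them.
\begin{itemize}
\item[(I)] The first vertex is $0$. There are no partners.
\item[(Z)] The first vertex is not $0$, there is a zero arrow, and the first zero arrow has target different from $0$. The partner is obtained by factoring this arrow through $0$.
\item[(P)] The last vertex is a product, and no arrow is zero, except for the last arrow when the last vertex is $0$. The partners are the strings $(\sigma,\pi_i)$, one for each factor.
\end{itemize}
In the remaining four types no arrow is zero.
\begin{itemize}
\item[(S)] $\sigma=\beta$. The partners are the strings $(\iota_j,\beta)$, one for each summand of the first vertex.
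\item[(1)] $\sigma=(\alpha,ue,\beta)$, where $u$ is a switch and $e$ is $\pi_i$ or $fv$ with $f\in G$. The partner is $(\alpha,e,u,\beta)$.
\item[(2)] $\sigma=(\alpha,fv)$ with $f\in G$ and $v\ne\id$. The partner is $(\alpha,v,f)$.
\item[(3)] $\sigma=(\alpha,\iota_jv,\beta)$ with $v\ne\id$. The partner is $(\alpha,v,\iota_j,\beta)$.
\end{itemize}
Each partner is nondegenerate and has one \emph{new vertex} $V$, whose deletion gives back $\sigma$.

\begin{Le}\label{partition}
A nondegenerate string of positive length is exactly one of the following: an edge of $R_G$, a lower string of a unique type, or a partner of a unique lower string.
\end{Le}

\begin{proof}
Suppose first that there is a zero arrow. Unless the string has type (I), (Z) or (P), its first zero arrow ends at an inner vertex $0$. Deleting this vertex gives the unique string of type (Z) of which it is the partner.

Suppose now that no arrow is zero. If the last vertex is a product, the type is (P), and if all arrows are switches, it is (S). Otherwise the string is uniquely $(\alpha,g,\beta)$, where $g$ is not a switch. The target of $g$ is positive. By the definition of arrows, $g$ is uniquely either $\iota_jv$, or $ue$ with $e$ as in (1) and $u$ a switch or an identity.

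If $u$ is a switch, the type is (1). If $g=e$ and $\beta$ is nonempty, we have a partner of type (1). If $g=\pi_i$ and $\beta$ is empty, we have a partner of type (P), or an edge when $\alpha$ is empty. If $g=fv$ and $\beta$ is empty, the type is (2) for $v\ne\id$. For $v=\id$ we have a partner of type (2), or an edge when $\alpha$ is empty.

Finally let $g=\iota_jv$. For $v\ne\id$ the type is (3). For $v=\id$ we have a partner of type (3) if $\alpha$ is nonempty, a partner of type (S) if only $\beta$ is nonempty, and an edge if both are empty.
\end{proof}

\begin{Le}\label{facets}
Let $\tau$ be a partner of $\sigma$. Then $\rk\tau\le\rk\sigma$. Suppose that $\sigma$ is not of type {\rm(Z)}, and let $\tau'$ be obtained from $\tau$ by deleting a vertex other than $V$. Then $\rk\tau'<\rk\sigma$, or $\tau'$ is degenerate, or contains a zero arrow, or is an edge of $R_G$, or is a partner.
\end{Le}

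\begin{proof}
Clearly $d(\tau)=d(\sigma)$. Let $\rho$ be a tail realizing $\rk\sigma$. We construct a tail $\tilde\rho$ of $\tau$ with $d(\tilde\rho)=d(\rho)$ and $w(\tilde\rho)\le w(\rho)$. Observe that a nonzero arrow $u'f'v'$ with positive target has a head, namely $(u',f')$ if $u'$ is prime and the head of $u'$ otherwise. In particular primes have no cuts. Neither do zero arrows.

Consider first type (1) with $e=fv$, and type (2), where we take $u=\id$ and $\beta$ empty. Then $ufv$ is a cut, with tail $(u,\beta)$. In any other cut $u'f'v'$ of this arrow, $u'$ has head $(u,f)$, so $\deg u'>\deg u$. Tails starting further to the left also have larger $d$. Thus $\rho=(u,\beta)$, and this is a tail of $\tau$ as well.

In the other cases, the arrow which is subdivided, if there is one, has cuts only in type (3). These have the form $(\iota_ju')f'v'$, where $v=u'f'v'$ is a cut. So we obtain a tail $\tilde\rho$ of $\tau$ by inserting $V$ into $\rho$, or by leaving $\rho$ unchanged if it starts at or after $V$. An inserted vertex is idle or has height $0$. No other vertex ceases to be idle, because the subdivided arrow is neither a projection nor an injection. This proves the first assertion.

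For the second, call a vertex of $\tau$ \emph{exposed} if it comes after $V$. In type (P), and in type (1) with $e=\pi_i$, call the source of that projection exposed too. In type (2), deleting the exposed vertex lowers $d$. In the other types, each exposed vertex is a non-idle vertex of $\tilde\rho$ of positive height. It is not the first vertex of $\tilde\rho$ unless $\tilde\rho=\tau$, since here a tail coming from a cut starts at a positive object, no later than $V$. By Lemma \ref{rank}, deleting it gives $\rk\tau'<\rk\sigma$.

Deleting any other vertex has one of three effects. It removes $fv$ from the front of the string, which lowers $d$. Or it creates a zero arrow. Or it leaves a string ending in one of the patterns $(\pi_i)$, $(e,u,\beta)$, $(f)$, $(\iota_j,\beta)$. Such a string, if nondegenerate and without zero arrows, is a partner or an edge of $R_G$.
\end{proof}

The \emph{cell} of a lower string $\sigma$ consists of $\sigma$ and its partners. Its \emph{boundary simplices} are obtained from the partners by deleting a vertex other than $V$. If there are no partners, they are the facets of $\sigma$. The \emph{key} of the cell is
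$$
(\rk\sigma,\ \nu(\sigma),\ \dim\sigma,\ \varepsilon(\sigma)),
$$
where $\nu$ counts the vertices different from $0$, and $\varepsilon$ is $0$ for type (Z) and $1$ otherwise.

\begin{Pro}\label{cells}
$N\K$ is obtained from $R_G$ by a well-ordered sequence of pushouts, one for each cell. The inclusion used is an inner horn for types {\rm(Z)}, {\rm(1)}, {\rm(2)}, {\rm(3)}. It is $\partial\Delta^n\star I\subset\Delta^n\star I$ for type {\rm(P)}, and $I\star\partial\Delta^n\subset I\star\Delta^n$ for types {\rm(S)} and {\rm(I)}. Here $I$ indexes the partners.
\end{Pro}

\begin{proof}
Let $\tau'$ be a boundary simplex of the cell of $\sigma$. Suppose that the nondegenerate simplex underlying $\tau'$ is not in $R_G$, so that it lies in the cell of some $\sigma'$. We claim that $\sigma'$ has smaller key than $\sigma$. As $\sigma'$ is $\tau'$ or an iterated face of it, Lemmas \ref{rank} and \ref{facets} give $\rk\sigma'\le\rk\tau'\le\rk\sigma$. We may assume that these ranks are equal.

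If $\sigma$ has no partners, then $\nu(\sigma')\le\nu(\sigma)$ and $\dim\sigma'<\dim\sigma$.

Let $\sigma$ have type (Z). If the deleted vertex is not $0$, then $\nu(\sigma')<\nu(\sigma)$. If it is $0$, then it lies after $V$ and is not adjacent to $V$, so $\tau'$ is degenerate or a partner. Then $\nu(\sigma')\le\nu(\sigma)$ and $\dim\sigma'<\dim\sigma$.

In the remaining cases no vertex is $0$, and $\tau'$ has $\nu(\sigma)$ vertices. By Lemma \ref{facets}, either $\sigma'$ has fewer vertices than $\tau'$, or $\sigma'=\tau'$ contains a zero arrow and so has type (Z). The claim follows.

Now well-order the cells compatibly with their keys. By induction, $R_G$ and the cells preceding a given one generate a subcomplex which has no other nondegenerate simplices and contains the boundary simplices of the given cell. The simplices missing from the source of each inclusion in the statement correspond bijectively to $\sigma$ and its partners. So adjoining the cell is the asserted pushout. By Lemma \ref{partition} the cells exhaust $N\K$.
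\end{proof}

\subsection{The universal property}

\begin{The}\label{free}
Let $\psi:R_G\to\D$ be a map to an $\infty$-category whose restriction to $R$ is admissible. Then the space of extensions of $\psi$ to $N\K[G]$ is contractible.
\end{The}

\begin{proof}
It suffices to show that the extensions over each cell in Proposition \ref{cells} form a contractible space. For inner horns this holds in any $\infty$-category. For type (P), Lemma \ref{fill} applies by (A2), since the first vertex of a string is null whenever the last one is. For types (S) and (I), the dual of Lemma \ref{fill} applies by (A1).
\end{proof}

\section{An obstruction}

\subsection{The two units}
Let $\T$ be a track category with a lax initial object $0$ and a lax terminal object $1$. Consider maps
$$
c,c':X\to0,\qquad z:0\to1,\qquad p,p':1\to Y.
$$
There are unique tracks $\xi:zc\then zc'$ and $\eta:pz\then p'z$. Writing composition of tracks additively, put
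$$
\theta(z;c,c';p,p')=-\eta c-p'\xi+\eta c'+p\xi\ \in\Aut(pzc).
$$

\begin{Le}\label{theta}
If $\T$ is equivalent to a track category with a strong initial object and a strong terminal object, then all the elements $\theta$ vanish.
\end{Le}

\begin{proof}
The uniqueness of $\xi$ and $\eta$ and the interchange law give three rules. Replacing one of the five maps by a homotopic map conjugates $\theta$. Composing with maps $X'\to X$ and $Y\to Y'$ sends $\theta$ to the element $\theta$ of the composites. For a map $e$ between lax initial objects and a map $t$ between lax terminal objects,
$$
\theta(tze;c,c';p,p')=\theta(z;ec,ec';pt,p't).
$$
So the vanishing of all $\theta$ can be tested with one choice of $0$, $1$ and $z$, one object from each homotopy equivalence class, and one map from each homotopy class. A weak equivalence carries $\theta$ to $\theta$ and is injective on groups of self-tracks. Hence the vanishing is invariant under equivalence. If $0$ and $1$ are strong, then $\xi$ and $\eta$ are identity tracks and $\theta=0$.
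\end{proof}

\subsection{Groupoids with two base points}
Consider groupoids with finitely many objects, finitely generated abelian automorphism groups, and two distinct marked objects $a,b$. Take one of each isomorphism type. Maps are the functors fixing $a$ and $b$, and tracks are the natural isomorphisms whose components at $a$ and $b$ are identities. This defines a small abelian track category $\mathscr B$.

\begin{Pro}\label{example}
$\mathscr B$ has all finite lax products and coproducts. It is not equivalent to a track category with both a strong initial and a strong terminal object.
\end{Pro}

\begin{proof}
Binary products are cartesian products. Binary coproducts are formed by gluing along $\{a,b\}$ and then abelianizing the automorphism groups. The discrete groupoid $0=\{a,b\}$ is initial. The contractible groupoid $1$ on the objects $a,b$ is lax terminal.

Let $X$ be the discrete groupoid $\{a,b,x\}$, with $c(x)=a$ and $c'(x)=b$. Let $Y$ be the connected groupoid on $a,b$ with automorphism groups of order two. It has two arrows $y,y':a\to b$. Let $p$ and $p'$ send the arrow $a\to b$ of $1$ to $y$ and $y'$ respectively. Then $pz=p'z$, so $\eta$ is an identity. The components of $p\xi$ and $p'\xi$ at $x$ are $y$ and $y'$. Thus $\theta\ne0$, and Lemma \ref{theta} applies.
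\end{proof}

\section{Strong models and the proof of the main theorem}

\subsection{Track categories}
Let $\T$ be a small track category and let $\C$ be its nerve, in either situation of \ref{objects}. As in \cite{BJP}, a \emph{lax equivalence} is a pseudofunctor which is an equivalence on groupoids of maps and is surjective on objects up to homotopy equivalence.

\begin{Pro}\label{trackmodel}
There is a track category $\T'$ satisfying the hypotheses of Lemma \ref{strong}, with a lax equivalence $\T'\to\T$ given by $\ph$ on objects, and there are weak equivalences $\T\leftarrow\T''\to\T'$.
\end{Pro}

\begin{proof}
Let $G$ contain one generator $A\to B$ for each map $\ph A\to\ph B$ of $\T$, where $A\ne0$ and $B$ is positive. This gives an extension of $\ph$ to $R_G$. By Theorem \ref{free} and \ref{conv}, it extends further to a pseudofunctor $F:\K[G]\to\T$.

Let $\T'$ have underlying category $\K[G]$, the tracks $m\then m'$ being the tracks $Fm\then Fm'$ of $\T$. Horizontal composition is transported along the isomorphisms $(Fg)(Fk)\cong F(gk)$. The coherence axioms of $F$ make $\T'$ a track category, and $F$ becomes a pseudofunctor $\T'\to\T$. It is surjective on objects and fully faithful on groupoids of maps.

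Every map $\ph X\to\ph Y$ is homotopic to some $Fm$. For $X=0$ this is clear, and for other $X$ and positive $Y$ it holds by the choice of $G$. If $Y$ is a product, lift the components of the map and use (A2). So $F$ is a lax equivalence.

It follows that the maps of (A1) and (A2) are equivalences of groupoids for $\T'$. They are bijective on objects by Proposition \ref{category}, hence they are isomorphisms.

Finally, let $\T''$ be the relaxation of $\T'$ in the sense of \cite[2.4]{BJP}. Its maps are strings in $\K[G]$, and its tracks are the tracks of $\T'$ between their composites. Sending $(g_1,\dots,g_n)$ to $g_n\cdots g_1$ and to $(Fg_n)\cdots(Fg_1)$ gives the two weak equivalences.
\end{proof}

\subsection{Simplicial categories}
Now let $\C$ be any small $\infty$-category, again in either situation. We need two known results. First, let $\F$ be a small category with finite coproducts. A presheaf of spaces on $\F$ taking these coproducts to products is the geometric realization of a simplicial object of $\Ind(\F)$ \cite[Lemma 5.5.8.14]{Lu}. Second, $\infty$-categories form a localization of simplicial spaces, and this localization does not change the mapping spaces of a Segal space \cite[\S14]{Re}. Consequently a simplicial category $E$ presents the colimit, among $\infty$-categories, of its ordinary categories $E_n$ of $n$-simplices.

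\begin{Pro}\label{simpmodel}
There is a category $E$ enriched in Kan complexes which satisfies the hypotheses of Lemma \ref{strong} and is equivalent to $\C$, by an equivalence given by $\ph$ on objects.
\end{Pro}

\begin{proof}
Let $\E$ be the $\infty$-category of small $\infty$-categories under $R$. Theorem \ref{free} shows that for admissible $\psi:R\to\D$ one has
\begin{equation}\label{maps}
\Map_\E(\K[G],\D)\simeq\prod_{(f:A\to B)\in G}\Map_\D(\psi A,\psi B).
\end{equation}
Let $\F\subset\E$ be the full subcategory on the $\K[G]$ with $G$ finite. These are admissible by Proposition \ref{category}. So by \eqref{maps}, $\F$ is an ordinary category, with finite coproducts given by disjoint unions of generating sets. Again by \eqref{maps}, the presheaf $M=\Map_\E(-,\C)$ on $\F$ takes coproducts to products. Hence $M\simeq|U_\bullet|$ with $U_n\in\Ind(\F)$.

Extend the inclusion $\F\subset\E$ to a colimit-preserving functor $L$ on presheaves. Its right adjoint sends $\C$ to $M$. Each $E_n=LU_n$ is a filtered colimit of categories $\K[G]$ along functors fixing $R$. It is therefore an ordinary category with object set $O$, in which the maps of (A1) and (A2) are bijections. The $E_n$ form a simplicial category $E$, which presents $LM$. The counit $LM\to\C$ is a functor under $R$, so it is surjective on objects.

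We check that it is fully faithful. Suppose there can be a generator $f:A\to B$. By \eqref{maps} we have $E_n(A,B)=U_n(\K[\{f\}])$, so the map on mapping spaces is the equivalence
$$
|U_\bullet(\K[\{f\}])|\to M(\K[\{f\}])\simeq\Map_\C(\ph A,\ph B).
$$
If $\Map_\C(\ph A,\ph B)$ is empty, so is $E(A,B)$. If $A=0$, both are contractible. In the remaining case $B$ is a product, and (A2) reduces it to the previous cases.

Finally, apply Kan's functor $\mathrm{Ex}^\infty$ to the mapping complexes. It preserves finite products and weak homotopy types.
\end{proof}

\subsection{The main theorem}

\begin{The}\label{main}
Let $\T$ be a small track category.
\begin{itemize}
\item[(i)] There are weak equivalences $\T\leftarrow\T''\to\T'$ and a lax equivalence $\T'\to\T$, where $\T'$ has the following property. Every finite family with a lax product has a strong product, and every nonempty finite family with a lax coproduct has a strong coproduct.
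\item[(ii)] If $\T$ has a subterminal lax initial object, then $\T'$ can be chosen to have a strong initial object as well.
\item[(iii)] Every small $\infty$-category is equivalent to a category enriched in Kan complexes with the property in {\rm(i)}. If it has a subterminal initial object, this category can be chosen to have a strong initial object as well.
\item[(iv)] Subterminality cannot be omitted from {\rm(ii)} or {\rm(iii)}, even for abelian track categories with all finite lax products and coproducts.
\end{itemize}
The dual statements also hold.
\end{The}

\begin{proof}
Parts (i) and (ii) follow from Proposition \ref{trackmodel} and Lemma \ref{strong}, in situations (a) and (b) respectively. Part (iii) follows in the same way from Proposition \ref{simpmodel}. For track categories, (iv) is Proposition \ref{example}. If the nerve of $\mathscr B$ had a simplicial model with strong initial and terminal objects, then taking fundamental groupoids of the mapping complexes would give such a model for $\mathscr B$ itself, which is impossible. The dual statements follow by passing to opposite categories.
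\end{proof}

\begin{Co}
Choose some of the four operations: terminal object, binary product, initial object, binary coproduct. The following are equivalent.
\begin{itemize}
\item[(i)] Every small track category having the chosen operations in lax form is equivalent to one having them all in strong form.
\item[(ii)] Every small $\infty$-category having the chosen operations is equivalent to a simplicial category having them all in strong form.
\item[(iii)] The choice does not include both the terminal and the initial object.\qed
\end{itemize}
\end{Co}

A zero object is subterminal. So is an initial object such that every map into it is an equivalence. This gives the following cases of the theorem.

\begin{Co}
Let a small track category or $\infty$-category have all finite lax products and coproducts. Suppose that it has a lax zero object, or that every map to its initial object is an equivalence, or that every map from its terminal object is an equivalence. Then it is equivalent to a track category, respectively a category enriched in Kan complexes, with strong finite products and strong finite coproducts. In particular this holds for every small additive track theory and every small stable $\infty$-category.\qed
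\end{Co}

\begin{thebibliography}{99}

\bibitem{Ba} B. Badzioch, \emph{Algebraic theories in homotopy theory}, Ann. of Math. (2) \textbf{155} (2002), 895--913.

\bibitem{BF} H.-J. Baues and M. Frankland, \emph{The DG-category of secondary cohomology operations}, arXiv:1811.08077.

\bibitem{BJP} H.-J. Baues, M. Jibladze and T. Pirashvili, \emph{Strengthening track theories}, arXiv:math/0307185.

\bibitem{BP} H.-J. Baues and T. Pirashvili, \emph{Shukla cohomology and additive track theories}, arXiv:math/0401158.

\bibitem{Be} J. E. Bergner, \emph{Rigidification of algebras over multi-sorted theories}, Algebr. Geom. Topol. \textbf{6} (2006), 1925--1955.

\bibitem{Br} K. S. Brown, \emph{The geometry of rewriting systems: a proof of the Anick--Groves--Squier theorem}, Algorithms and classification in combinatorial group theory, MSRI Publ. 23, Springer, 1992, 137--163.

\bibitem{CSa} R. Cockett and L. Santocanale, \emph{On the word problem for $\Sigma\Pi$-categories, and the properties of two-way communication}, arXiv:0904.1529.

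\bibitem{CSe} J. R. B. Cockett and R. A. G. Seely, \emph{Finite sum-product logic}, Theory Appl. Categ. \textbf{8} (2001), 63--99.

\bibitem{Du} J. W. Duskin, \emph{Simplicial matrices and the nerves of weak $n$-categories I: nerves of bicategories}, Theory Appl. Categ. \textbf{9} (2002), 198--308.

\bibitem{Ga} G. Gaudens, \emph{The $\Gamma$-structure of an additive track category}, arXiv:0912.4673.

\bibitem{Jo} A. Joyal, \emph{Free bicomplete categories}, C. R. Math. Rep. Acad. Sci. Canada \textbf{17} (1995), 219--224.

\bibitem{Lu} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Studies 170, Princeton University Press, 2009.

\bibitem{Po} A. J. Power, \emph{Coherence for bicategories with finite bilimits I}, Categories in computer science and logic, Contemp. Math. 92, Amer. Math. Soc., 1989, 341--347.

\bibitem{Re} C. Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. \textbf{353} (2001), 973--1007.

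\bibitem{Wh} P. M. Whitman, \emph{Free lattices}, Ann. of Math. (2) \textbf{42} (1941), 325--330.

\end{thebibliography}
\end{document}
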